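# Nonlinear Evans potentials need not exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every parabolic Riemannian manifold carries a function that is harmonic outside a compact set and tends to infinity. Whether the same holds for $p$-harmonic functions on $p$-parabolic manifolds has been an open problem. We show that it fails for every $p\neq2$ and in every dimension $m\ge2$. A single manifold of bounded geometry and linear volume growth is a counterexample for all $p\ne2$ at once. We also prove an existence theorem and find a sharp threshold: for metrics of bounded geometry on $\mathbb R^m$, the statement is true exactly when $p\le2$.

## 1. Introduction

Throughout, $1<p<\infty$, $q=p/(p-1)$ and $\theta=1/(p-1)$. The letter $M$ denotes a smooth, connected, noncompact Riemannian manifold without boundary.

We call $M$ *$p$-parabolic* if there are compactly supported Lipschitz functions $\eta_j:M\to[0,1]$, eventually equal to $1$ on each compact set, with $\|\nabla\eta_j\|_p\to0$. A *$p$-Evans potential* is a function that is $p$-harmonic outside some compact set and tends to $+\infty$ at infinity. Its existence implies $p$-parabolicity. The problem is the converse.

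**Previous results.** For $p=2$ the converse holds. After the work of Evans [E], it was proved for Riemann surfaces by Kuramochi and Nakai [N, SN]. See Hansen–Netuka [HN] for manifolds and Nachmias–Peres [NP] for networks.

For $p\ne2$ the question was raised by Valtorta and Veronelli [VV, §2], who needed such potentials for a Stokes theorem of Karp type. The following was known.

- Kilpeläinen [K] proved the nonlinear analogue of Evans' Euclidean theorem.
- Evans potentials exist on $p$-parabolic model manifolds, and on $p$-parabolic manifolds with roughly Euclidean or Harnack ends in the sense of Holopainen; see [VV, V].
- Valtorta [V] proved that every $p$-parabolic manifold has an exhaustion that is $p$-*super*harmonic outside a compact set. See [MV] for other operators and [AFS] for graphs.

The general problem is stated as open in [V] and [MP, §1.2]. Both papers suggest a positive answer.

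**New results.** Our counterexamples exclude more than $p$-harmonic functions. Call a continuous $u\in W^{1,p}_{\rm loc}$ a *$p$-solution* if there are a measurable vector field $X$ and a constant $\Lambda$ such that
$$\operatorname{div}X=0\ \text{ weakly},\qquad \langle X,\nabla u\rangle\ge\Lambda^{-1}|\nabla u|^p,\qquad |X|\le\Lambda|\nabla u|^{p-1}.$$
This class contains the $\mathcal A$-harmonic functions of type $p$, and the $p$-harmonic functions of every bi-Lipschitz equivalent metric. *Bounded geometry* means positive injectivity radius and bounds on the curvature and each of its covariant derivatives.

**Theorem A.** *For every $m\ge2$ there is a complete one-ended $m$-manifold $M$ of bounded geometry, with $\operatorname{vol}B(o,r)\le Cr$, such that for every $p\neq2$ no $p$-solution defined outside a compact set tends to $+\infty$. In particular, $M$ is $p$-parabolic for all $p$, and it has a $p$-Evans potential only for $p=2$.*

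Linear growth is the slowest that bounded geometry allows. There are also counterexamples with trivial topology.

**Theorem B.** *For every $m\ge2$ there are complete metrics $g_-$ and $g_+$ on $\mathbb R^m$, with $g_+$ of bounded geometry, for which the following holds. Take $g_-$ if $p<2$ and $g_+$ if $p>2$. Then the metric is $p$-parabolic, and no $p$-solution defined outside a compact set tends to $+\infty$.*

The next theorem shows that the manifold in Theorem A must have infinite first Betti number $b_1$, and that $g_-$ cannot have bounded geometry.

**Theorem C.** *Let $M$ be complete, one-ended and $p$-parabolic, with $b_1(M)<\infty$. Assume one of the following:*

1. *$M$ has bounded geometry and $p\le2$;*
2. *$M$ has bounded geometry and is $q$-parabolic;*
3. *$\dim M=2$ and $M$ is $q$-parabolic.*

*Then for every smooth compact domain $K$ with connected complement there is a $p$-Evans potential on $M\setminus K$ that vanishes on $\partial K$.*

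**Corollary.** *Let $m\geq2$. Every complete $p$-parabolic metric of bounded geometry on $\mathbb R^m$ has a $p$-Evans potential if and only if $p\le2$.*

**The idea.** Consider a linear electrical network with terminals $A,B,O$. By reciprocity, the weight of $A$ in the voltage at the free terminal $O$ equals the fraction of a current injected at $O$ that leaves through $A$. For $p\neq2$ we construct networks in which $O$ takes its voltage from $A$ but sends its current to $B$.

We chain these networks, joining each $A_n$ to $O_{n-1}$ and each $B_n$ to a fixed ray. A non-negligible current along the chain must then grow geometrically. The currents of an Evans potential are bounded, so along the chain they are negligible. The voltage is therefore copied from $O_{n-1}$ to $O_n$, and it stays bounded.

Hansen and Netuka [HN] showed, also on a ladder, that Evans potentials can fail to exist in a *non-symmetric linear* theory. Here the asymmetry is produced by the nonlinearity.

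## 2. Energy between level sets

A $p$-solution is a quasiminimizer of the $p$-energy. It therefore satisfies the maximum and minimum principles, Harnack's inequality, and the estimate $\operatorname{osc}_Bu\le C\|\nabla u\|_{L^p(2B)}$; see [DT], and [HKM] for $p$-harmonic functions. The constants are uniform on balls of fixed radius that are uniformly bi-Lipschitz to Euclidean balls.

**Lemma 1.** *Let $M$ be $p$-parabolic and let $u\ge0$ be a $p$-solution outside a compact set. There are a compact set $K$ and a constant $C$ such that*
$$\int_{\{s<u<t\}\setminus K}|\nabla u|^p\le C(t-s)\qquad\text{for all }s<t.$$

*Proof.* Let $\zeta:M\to[0,1]$ be smooth, supported in the domain of $u$, and equal to $1$ outside a compact set $K$. Testing with $(\zeta\eta_j)^p(t-u)_+$ gives
$$\int_{\{u<t\}}(\zeta\eta_j)^p|\nabla u|^p\le C|t|^p\int|\nabla(\zeta\eta_j)|^p .$$
Hence $X\in L^q(\{u<t\}\cap\operatorname{supp}\zeta)$. Testing with $\zeta\eta_j\min\{(t-u)_+,t-s\}$ now gives
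$$\int_{\{s<u<t\}}\zeta\eta_j\langle X,\nabla u\rangle\le(t-s)\Big(\int|X||\nabla\zeta|+\int_{\{u<t\}}\zeta|X||\nabla\eta_j|\Big).$$
The last integral tends to $0$ as $j\to\infty$. ∎

## 3. A network without reciprocity

For integers $\ell\ge2$ and $N\geq1$, the *ladder* has vertices $y_0,\dots,y_N,w_0,\dots,w_N$. For each $1\le k\le N$ it has three edges, with lengths
$$L_{y_{k-1}y_k}=\ell^k,\qquad L_{w_{k-1}w_k}=\ell^{k-1},\qquad L_{w_ky_k}=\ell^{k+1}.$$
Its terminals are $O=y_N$ and $\{A,B\}=\{y_0,w_0\}$, in an order to be chosen.

Consider pairs $(U,I)$, where $U$ is a function on vertices and $I$ is an antisymmetric function on oriented edges. Write
$$a_{vw}=(U_w-U_v)/L_{vw},\qquad I_v=\sum_{w\sim v}I_{vw}.$$
The pair is a *$(p,\kappa)$-state* if $I_v=0$ at all non-terminal vertices and
$$|a_e|^p+|I_e|^q\le\kappa\, I_ea_e\qquad\text{for every edge }e.$$
Then $I_e$ and $a_e$ have the same sign, and $|I_e|\asymp|a_e|^{p-1}$. States are preserved by adding a constant to $U$, and by $(U,I)\mapsto\pm(sU,s^{p-1}I)$ for $s>0$.

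**Lemma 2.** *Let $P$ be a compact subset of $(1,2)$ or of $(2,\infty)$. Let $\kappa\ge1$ and $0<\varepsilon<1$. There is a ladder on which every $(p,\kappa)$-state with $p\in P$ satisfies:*

*(a) if $I_O=0$, then $|U_O-U_A|\le\varepsilon|U_B-U_A|$;*

*(b) if $U_A=U_B$, then $|I_A|\le\varepsilon|I_O|$;*

*(c) if $I_O=0$ and $U_A=U_B$, then $I=0$ and $U$ is constant.*

*Proof.* The constants below depend only on $P,\kappa,\varepsilon$. Take $\ell$ large and set
$$A=y_0,\ \ N=\lceil\ell/\log\ell\rceil\quad\text{if }P\subset(1,2);\qquad A=w_0,\ \ N=\lceil\ell\log\ell\rceil\quad\text{if }P\subset(2,\infty).$$
Part (c) follows from the identities $\sum_eI_ea_eL_e=-\sum_vU_vI_v$ and $\sum_vI_v=0$.

Put $d_k=U_{y_k}-U_{w_k}$, $t_k=I_{w_ky_k}$, $T_k=\sum_{j\ge k}t_j$ and $J=-I_O$. Conservation of current gives
$$I_{w_{k-1}w_k}=T_k,\qquad I_{y_{k-1}y_k}=J-T_k .$$

(a) Here $J=0$, and we may assume $d_N\ge0$. The numbers $\alpha_k=U_{y_{k-1}}-U_{y_k}$ and $\beta_k=U_{w_k}-U_{w_{k-1}}$ have the sign of $T_k$. Also $t_k$ has the sign of $d_k$, and $d_{k-1}=d_k+\alpha_k+\beta_k$. Downward induction gives $d_0\ge\dots\ge d_N\ge0$.

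Since $t_k\asymp(d_k\ell^{-k-1})^{p-1}$, summing a geometric series gives $T_k\asymp(d_k\ell^{-k-1})^{p-1}$. Thus $\alpha_k\asymp d_k/\ell$ and $\beta_k\asymp d_k/\ell^2$. Using also $\sum\alpha_k\le d_0$, we obtain
$$|U_O-U_{y_0}|=\sum\alpha_k\le\frac{CN}{\ell}\,d_0,\qquad |U_O-U_{w_0}|=d_N+\sum\beta_k\le\Big(\big(1+\tfrac c\ell\big)^{-N}+\frac C\ell\Big)d_0 .$$
The first estimate proves (a) for $p<2$. The second proves it for $p>2$.

(b) By (c) and scaling, we may assume $J=1$ and $U_A=U_B=0$. For any level $t$, the edges entering $\{U>t\}$ carry positive currents, whose sum is $-\sum_{U_v>t}I_v$. This sum is at most $1$, because $A$ and $B$ lie on the same side of the level. Hence $|I_e|\le1$ on every edge, which forces $0\le T_k\le1$. Therefore $U$ is nondecreasing along both rails, and
$$0\le U_{w_k}\le C\ell^{k-1},\qquad0\le U_{y_k}\le C\ell^k,\qquad|t_k|\le C\ell^{1-p}.$$
For $p>2$ this gives $|I_A|=T_1\le CN\ell^{1-p}\le\varepsilon$.

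For $p<2$, suppose that $|I_A|=1-T_1>\varepsilon$. Whenever $1-T_k>\varepsilon$, we have $U_{y_k}\ge c\ell^k$. For large $\ell$ this implies $t_k\ge c\ell^{1-p}>0$, and so $1-T_{k+1}>\varepsilon$. By induction $1\ge T_1\ge cN\ell^{1-p}$, which is false for large $\ell$. ∎

We need a version that tolerates errors.

**Lemma 3.** *For $P,\kappa,\varepsilon$ as above, there are a ladder and a number $h\ge1$ with the following property. Let $p\in P$ and $\tau>0$, let $(U,I)$ be any pair, and put*
$$S=\tau+\max_e\max\{|a_e|,|I_e|^\theta\}.$$
*Suppose that $|I_v|\le S^{p-1}/h$ at non-terminal vertices, and that $|a_e|^p+|I_e|^q\le\kappa(I_ea_e)_++S^p/h$ on all edges. Then*
$$|U_O-U_A|+S/h\le\varepsilon|U_B-U_A|+h\big(|I_O|^\theta+\tau\big),\tag{1}$$
$$|I_A|^\theta+S/h\le\tfrac12|I_O|^\theta+h\big(|U_B-U_A|+\tau\big).\tag{2}$$

*Proof.* Take the ladder of Lemma 2 for some $\varepsilon'\le\varepsilon/2$ with $(\varepsilon')^\theta\le1/4$ for all $p\in P$. Suppose there is a counterexample for each $h=1,2,\dots$. Normalize so that $U_A=0$ and $S=1$. Pass to a subsequence along which $p,\tau,U,I$ converge and the same inequality fails. The left sides are bounded, so $\tau\to0$. The limit is a $(p,\kappa)$-state with $\max_e\max\{|a_e|,|I_e|^\theta\}=1$.

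If (1) fails, the limit satisfies $I_O=0$ and $|U_O|\ge\varepsilon|U_B|$, so $U_B=0$ by (a). If (2) fails, it satisfies $U_B=0$ and $|I_A|^\theta\ge\frac12|I_O|^\theta$, so $I_O=0$ by (b). Both cases contradict (c). ∎

## 4. The graph

From now on graphs have edges of unit length. A *wire* is a path whose interior vertices have degree two. Start with a ray $z_0,z_1,\dots$, called the *backbone*.

Fix a *range*, either $(1,2)$ or $(2,\infty)$, and exhaust it by increasing compact intervals $P_n$. Choose $r_0\in\{0,1\}$ and put $O_0=z_{r_0}$. We attach a *chain* to the backbone in stages $n=1,2,\dots$.

1. Choose an integer $r_n\equiv r_0\pmod 2$ that is at least $2+r_{n-1}$ plus twice the total length of the wires of all earlier stages.
2. Let the ladder $H_n$, with terminals $A_n,B_n,O_n$, and the number $h_n$ be given by Lemma 3 for $P_n$, $\kappa=n$ and $\varepsilon_n=2^{-n}/r_n$.
3. Choose an integer $\lambda_n\ge2^nh_n^2r_n^2$. Replace each edge $e$ of $H_n$ by a wire of length $\lambda_n^2L_e$.
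4. Add a wire $W_n$ from $O_{n-1}$ to $A_n$ and a wire $W_n'$ from $z_{r_n}$ to $B_n$, both of length $\lambda_n$.

Note that $\lambda_{n+1}\ge r_{n+1}^2\ge\lambda_n^4$. Let $\Gamma$ be the backbone with one chain, or with two chains having different ranges and different values of $r_0$. Then $\Gamma$ is planar and one-ended, and its degrees are at most $3$. Write $|v|=\operatorname{dist}(v,z_0)$.

**Lemma 4.** *For $r\ge1$ we have $\#\{v:|v|\le r\}\le Cr$.*

*Proof.* The backbone is a geodesic, since $\lambda_n\ge r_n$. Fix a chain. Distinct wire lengths differ by a factor of at least $2$, and each length occurs at most three times. So the wires of length at most $r$ have total length at most $6r$.

Each longer wire has at most $2r$ interior vertices in the ball. It remains to count the longer wires that have any. Let $n$ be maximal with $r_n\le r$. Such a wire is one of $W_n,W_n',W_{n+1}$, or it is a wire of $H_n$ adjacent to $W_n$, to $W'_n$, or to a wire of $H_n$ of length at most $r$. In the last case its length lies in $(r,\ell^2r]$, where $\ell$ is the parameter of $H_n$, and there are at most six such wires. This gives at most eleven wires in all. ∎

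For a given chain, let $\Gamma_n$ consist of the vertices of the subdivided ladder $H_n$ and the interior vertices of $W_n,W_n',W_{n+1}$. For $n\ge2$, let $x_n$ be the vertex of $W_n$ at distance $\lambda_{n-1}$ from $O_{n-1}$. For a vertex set $F$, let $\partial F$ be the set of edges with exactly one endpoint in $F$. Write $du_{vw}=u_w-u_v$.

**Proposition 5.** *Let $p$ lie in the range of a chain of $\Gamma$. Outside a finite part of $\Gamma$, suppose we are given real numbers $u_v$, an antisymmetric function $I_e$, and numbers $E_e,\delta_v\ge0$. Assume that there are constants $C_0,C_1>0$ such that:*

**(D1)** $|du_e|^p+|I_e|^q\le C_0E_e$ *and* $E_e\le C_0$;

**(D2)** $|I_v|\le C_0\delta_v$;

**(D3)** *for every finite vertex set $F$ outside a fixed finite set,*
$$\sum_{e\subset F}E_e\le C_1\sum_{e\subset F}I_e\,du_e+C_0\sum_{e\in\partial F}E_e+C_0\sum_{v\in F}\delta_v;$$

**(D4)** $\sum_{v\in\Gamma_n}\delta_v\le\mathrm e^{-\lambda_n}$ *for all large $n$.*

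*Then the sequence $u_{x_n}$ has a finite limit.*

*Proof.* We take $n$ large, and all constants are independent of $n$. Write $\lambda=\lambda_n$, $h=h_n$ and $\tau=\lambda^{-4}$.

On $H_n$ put $U=u/\lambda^2$, and let $\bar I_e$ be the mean of $I$ along the wire replacing $e$. Then $a_e$ is the mean of $du$ along that wire. Define $S$ from $(U,\bar I,\tau)$ as in Lemma 3. Since $S\ge\lambda^{-4}$, an error of size $\mathrm e^{-c\lambda}$ is eventually smaller than $S^\alpha\lambda^{-\beta}$ for any fixed $\alpha,\beta\geq0$.

By (D2) and (D4), the current varies by at most $C\mathrm e^{-\lambda}$ along each wire meeting $\Gamma_n$. Also $|\bar I_v|\le C\mathrm e^{-\lambda}$ at the non-terminal vertices of $H_n$. Consequently $|I_e|\le CS^{p-1}$ on all edges meeting $\Gamma_n$.

Let $j_n=|I_e|^\theta$, where $e$ is the first edge of $W_n$. The sequence $j_n$ is bounded by (D1). Since $t\mapsto t^\theta$ is Hölder continuous on bounded intervals,
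$$\big|j_n-|\bar I_{A_n}|^\theta\big|\le\tau,\qquad\big|j_{n+1}-|\bar I_{O_n}|^\theta\big|\le\tau.\tag{3}$$

*Step 1: decay of energy.* Let $d(e)$ be the distance from $e$ to the set of vertices outside $\Gamma_n$. We claim that for edges meeting $\Gamma_n$,
$$E_e^{1/p}\le CS+C\mathrm e^{-c\,d(e)}.\tag{4}$$
We use Widman's hole-filling argument. By (D1) we may assume $d(e)\ge2$. Put $R=\min\{d(e)-1,\lambda\}$. For $1\le k\le R$, let $F_k$ be the ball of radius $k$ about a fixed endpoint of $e$. This ball lies in $\Gamma_n$ and contains at most one vertex of degree three, so it spans at most $3k$ edges.

Let $\Phi_k=\sum_{f\subset F_k}E_f$. By (D1) and Young's inequality, $C_1I_f\,du_f\le\frac12E_f+CS^p$. So for $k<R$, (D3) gives
$$\Phi_k\le C(\Phi_{k+1}-\Phi_k)+CkS^p .$$
Hence $\Phi_k\le\vartheta\Phi_{k+1}+CkS^p$ with a fixed $\vartheta<1$. Iterating and using $\Phi_R\le CR$, we get $E_e\le\Phi_1\le CS^p+CR\vartheta^R$. This proves (4).

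*Step 2: Lemma 3 applies.* Let $F$ be the vertex set of the wire replacing an edge $e$ of $H_n$. There are at most four edges $f$ in $\partial F$. Each has $d(f)\ge\lambda-1$, so $E_f\le CS^p$ by (4).

Divide (D3) by the length of the wire, which is at least $\lambda^2$. Jensen's inequality and (D1) give
$$|a_e|^p+|\bar I_e|^q\le C_0C_1\bar I_ea_e+C\mathrm e^{-\lambda}+CS^p/\lambda^2 .$$
For large $n$ we have $p\in P_n$ and $C_0C_1\le n$, and the errors are within the tolerances of Lemma 3. So (1) and (2) hold for $(U,\bar I)$.

*Step 3: the currents are negligible.* Summing (4) along the three connecting wires and using (D1), we get
$$|u_{A_n}-u_{x_n}|\le C\lambda S+C\mathrm e^{-c\lambda_{n-1}},\qquad|u_{O_n}-u_{x_{n+1}}|\le C\lambda S,\tag{5}$$
and $|u_{B_n}-u_{z_{r_n}}|\le C\lambda S+C$. By (D1) we have $|u_v|\le C(1+|v|)$, and by construction $|x_n|\le r_n$. Hence
$$|u_{B_n}-u_{A_n}|\le C\lambda S+Cr_n.\tag{6}$$
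Inserting (3) and (6) in (2) gives
$$j_n+S/h\le\tfrac12j_{n+1}+ChS/\lambda+Chr_n/\lambda^2 .$$
Since $\lambda\ge2^nh^2r_n^2$, it follows that $j_n\le\frac12j_{n+1}+1/\lambda_n$ for all large $n$. As $j_n$ is bounded, iteration yields $j_n\le2/\lambda_n$. In particular $j_{n+1}\le2\tau$.

*Step 4: the voltage converges.* Multiply (1) by $\lambda^2$ and use (3), (5) and (6):
$$|u_{x_{n+1}}-u_{x_n}|+\lambda^2S/h\le C\varepsilon_nr_n+C\lambda S+4h\lambda^2\tau+C\mathrm e^{-c\lambda_{n-1}}.$$
The term $C\lambda S$ is absorbed by the left side. The other terms on the right are at most $C2^{-n}$. ∎

This already disproves the nonlinear analogue of [NP]. Suppose that $u\to\infty$ on $\Gamma$ and that $u$ is discretely $p$-harmonic outside a finite set. Take $I_e=|du_e|^{p-2}du_e$, $E_e=|du_e|^p$ and $\delta=0$. For large $t$, the currents leaving $\{u<t\}$ are positive and their sum does not depend on $t$. So the currents are bounded, and Proposition 5 gives a contradiction.

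## 5. From a manifold to the graph

Regard $\Gamma$ as a metric graph. The *hat function* at $v$ is affine on edges, equals $1$ at $v$, and vanishes at all other vertices. Suppose we are given:

- a closed set $M'\subset M$, with complement $Z$;
- a proper locally Lipschitz map $\pi:M'\to\Gamma$;
- a locally finite partition of unity on $M$ by compactly supported Lipschitz functions $\phi_v$, where on $M'$ the function $\phi_v$ is the hat function at $v$ composed with $\pi$.

Let $T_e$ be the preimage of the open edge $e$, and $M_v$ the preimage of the open star of $v$. On $M'$ put $d\mu=|\nabla\pi|^p\,d\mathrm{vol}$. We call $M$ a *$p$-model* of $\Gamma$ if the following hold, with constants independent of $e$ and $v$.

**(M1)** $C^{-1}\le\mu(T_e)\le C$.

**(M2)** For some $\hat p>p$ and all $G\in W^{1,p}(M_v)$,
$$\inf_{c\in\mathbb R}\|G-c\|_{L^{\hat p}(M_v,\mu)}\le C\|\nabla G\|_{L^p(M_v)}.$$

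**(M3)** For every $p$-solution $u\ge0$ outside a compact set, the numbers
$$\delta_v=\int_Z\Big((1+|v|+u)\,|\nabla u|^{p-1}|\nabla\phi_v|+(1+|v|+u)^p|\nabla\phi_v|^p\Big)$$
are bounded and satisfy (D4). They are defined for all but finitely many $v$.

**Proposition 6.** *Let $p$ lie in the range of a chain of $\Gamma$, and let $M$ be a $p$-parabolic $p$-model of $\Gamma$. Then no $p$-solution defined outside a compact set tends to $+\infty$.*

*Proof.* Suppose $u$ is such a solution. After enlarging the compact set, we have $u\ge0$. We ignore finitely many vertices. Let $u_v$ be a $\mu$-median of $u$ on $M_v$, and set
$$\mathcal E_v=\int_{M_v}|\nabla u|^p,\qquad E_{vw}=\mathcal E_v+\mathcal E_w,\qquad I_{vw}=\int_{T_{vw}}\langle X,\nabla\phi_w\rangle .$$
Since $\phi_v+\phi_w=1$ on $T_{vw}$, the function $I$ is antisymmetric. It suffices to verify (D1)–(D3). Indeed, Proposition 5 then bounds $\inf_{M_{x_n}}u$, a contradiction.

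*Proof of (D1).* In (M2) we may take $c$ to be a median of $G$, and by (M1) we may lower $\hat p$ to $p$. The first inequality in (D1) follows from this and Hölder's inequality. It remains to bound $\mathcal E_v$.

Apply (M2) to $u-u_v$ truncated at the levels $\pm t$. By Lemma 1,
$$\mu\big(M_v\cap\{|u-u_v|\ge t\}\big)\le Ct^{1-p}.$$
Together with (M1), this gives $|du_e|\le C$, and hence $|u_v|\le C(1+|v|)$.

Fix $v$. Let $\psi$ be the sum of the $\phi_w$, and $\hat M$ the union of the $M_w$, over all $w$ with $\operatorname{dist}(v,w)\le1$. Put $g=u-u_v$ and $\sigma=(p-1)/2$. The last estimate gives $\int_{\hat M}|g|^\sigma d\mu\le C$. Choose $k\ge2$ so large that
$$\frac{1-1/k}{\hat p}+\frac1{k\sigma}\le\frac1p,$$
and let $G=\psi^kg$. Test the equation with $\psi^{kp}g$, and use (M3) on $Z$:
$$\|\nabla G\|_p\le C\|\psi^{k-1}g\nabla\psi\|_p\le C\|\psi^{k-1}g\|_{L^p(\hat M,\mu)}+C\le C\|G\|_{L^{\hat p}(\hat M,\mu)}^{1-1/k}+C .$$
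The last step is Hölder's inequality applied to $\psi^{k-1}|g|=|G|^{1-1/k}|g|^{1/k}$.

Since $|G|\le|g|$, the medians of $G$ on these sets $M_w$ are bounded. So (M2) gives $\|G\|_{L^{\hat p}(\hat M,\mu)}\le C\|\nabla G\|_p+C$. As $\|\nabla G\|_p$ is finite, we conclude that $\|\nabla G\|_p\le C$. Finally $\psi=1$ on $M_v$, so $\mathcal E_v\le C$.

*Proof of (D2).* Testing with $\phi_v$ gives $I_v=\int_Z\langle X,\nabla\phi_v\rangle$.

*Proof of (D3).* Put $Q_{vw}=\int_{T_{vw}}(u-u_v)\langle X,\nabla\phi_w\rangle$. Then $|Q_{vw}|\le C\mathcal E_v$ by (M2), and $Q_{vw}+Q_{wv}=I_{vw}\,du_{vw}$. Testing with $\phi_v(u-u_v)$ gives
$$D_v:=\int\phi_v\langle X,\nabla u\rangle\le\sum_{w\sim v}Q_{vw}+C\delta_v .$$
Summing over $F$, we obtain
$$\sum_{v\in F}D_v\le\sum_{e\subset F}I_e\,du_e+C\sum_{e\in\partial F}E_e+C\sum_{v\in F}\delta_v.$$
If $v$ and all its neighbours lie in $F$, then $\sum_{w\in F}\phi_w=1$ on $M_v$. Each point lies in at most two of the sets $M_v$. Therefore
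$$\sum_{e\subset F}E_e\le3\sum_{v\in F}\mathcal E_v\le6\Lambda\sum_{v\in F}D_v+3\sum_{e\in\partial F}E_e .$$
This proves (D3) with $C_1=6\Lambda$. ∎

## 6. The manifolds

### 6.1. Thickening the graph

For $d=1,2,3$, fix a Riemannian disc $Y_d$ that is a right-angled $2d$-gon. We require its sides to have length $1$ and flat product collars of width $1/4$, overlapping only in corner squares.

Embed $\Gamma$ properly in the plane. Take a copy of $Y_{\deg v}$ for each vertex $v$ and a flat unit square for each edge. Glue the squares to alternate sides of the polygons according to the embedding. The result is a smooth surface $\Sigma_0$, diffeomorphic to a regular neighbourhood of $\Gamma$. Its boundary has a product collar of width $1/4$.

Collapsing the polygons and projecting the squares defines a proper $1$-Lipschitz map $\pi:\Sigma_0\to\Gamma$. The boundary circles of $\Sigma_0$ correspond to the bounded faces of $\Gamma$.

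Let $\Sigma$ be either $\Sigma_0$, or $\Sigma_0$ with discs attached to its boundary circles. Let $\beta$ be a fixed smooth function of the distance to $\partial\Sigma$. We require it to equal that distance near $\partial\Sigma$, to be positive in the interior, and to equal $1$ at distance at least $1/8$. Define
$$M(\Sigma)=\{(x,y)\in\Sigma\times\mathbb R^{m-1}:|y|^2=\beta(x)\},$$
with the induced metric. This is a smooth $m$-manifold without boundary. Where $\beta=1$ it is a product with $S^{m-2}$. We pull back functions and subsets from $\Sigma$ to $M(\Sigma)$ without changing notation.

### 6.2. Proof of Theorem A

Let $\Gamma$ have both chains. Take $M=M'=M(\Sigma_0)$, so that $Z=\emptyset$. This manifold is assembled along $\Gamma$ from finitely many types of compact connected pieces. Hence it is complete, one-ended and of bounded geometry.

By Lemma 4 it has linear volume growth. The standard cutoff between radii $r$ and $2r$ therefore has $p$-energy $O(r^{1-p})$, so $M$ is $p$-parabolic for every $p$.

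Condition (M1) is clear, and (M3) is trivial. Condition (M2) follows from the Sobolev–Poincaré inequality on finitely many compact connected manifolds with boundary. Proposition 6 now applies for every $p\ne2$. ∎

### 6.3. Proof of Theorem B

Let $\Gamma$ have one chain, with $r_0=0$. Its range is $(1,2)$ for $g_-$ and $(2,\infty)$ for $g_+$. We attach a disc to every boundary circle of $\Sigma_0$ and call the result $\Sigma$.

**Topology.** Each ladder can be drawn in a disc with its terminals on the boundary, in either cyclic order.

For $m\ge3$, draw the backbone horizontally. Place the ladders in a row above it, with the wires $W_n'$ vertical. Then $\Sigma$ is a half-strip with rounded corners, so it is diffeomorphic to the half-plane $\{x_2\ge0\}$. In these coordinates $\beta/x_2$ is smooth and positive. Hence $M=M(\Sigma)$ is diffeomorphic to $\{x_2=|y|^2\}\cong\mathbb R^m$.

For $m=2$, draw the backbone along the negative real axis and the ladders along the positive real axis. Let the wires $W'_n$ pass alternately through the upper and lower half-planes. All faces are then bounded, and we take $M=\Sigma\cong\mathbb R^2$. In this case omit the factor $S^{m-2}$ below.

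**The metrics.** Let $\gamma$ be a boundary circle of $\Sigma_0$, with arclength parameter $s$. Put $k_\gamma=\max\{|v|:v\in\pi(\gamma)\}$. By Lemma 4, the length of $\gamma$ is at most $Ck_\gamma$.

The disc attached to $\gamma$ consists of three consecutive parts. The first is a *transition annulus* $0\le t\le R$ with metric $dt^2+f(t)^2ds^2$, where $f=1$ near $0$ and $f=\rho$ near $R$. The second is a *cylinder* $R\le t\le R+\rho$ with metric $dt^2+\rho^2ds^2$. The third is a rescaled copy of a fixed smooth *cap* with a cylindrical collar. The parameters are as follows.

- For $g_-$, take $\rho=\exp(-k_\gamma^2)$, $R=\rho$ and $\rho\le f\le1$. Let $M'$ be the part of $M$ over $\Sigma_0$.
- For $g_+$, take $\rho=\exp(k_\gamma^2)$, $R=k_\gamma^2$ and $f\asymp\mathrm e^t$, with each derivative of $\log f$ bounded independently of $\gamma$. Let $M'$ be the part of $M$ over $\Sigma_0$ and the transition annuli. Extend $\pi$ by $\pi(t,s)=\pi(s)$.

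Neither metric depends on $p$. The metric $g_+$ has bounded geometry by construction.

Let $\Sigma_1$ be the part of $\Sigma_0$ at distance at least $1/8$ from the filled circles. The components of $\Sigma\setminus\Sigma_1$ are relatively compact. So a divergent path meets $\Sigma_1$ in a divergent sequence of points, and it crosses infinitely many disjoint balls of radius $1/10$ from centre to boundary. Hence both metrics are complete.

**The partition of unity.** On the disc attached to $\gamma$, let $\chi$ equal $1$ on the transition annulus, decrease linearly to $0$ on the cylinder, and vanish on the cap. Fix $s_\gamma\in\gamma$ and extend $\phi_v$ by
$$\phi_v(t,s)=\chi(t)\phi_v(s)+(1-\chi(t))\phi_v(s_\gamma).$$
Let $Z_\gamma$ be the part of $Z$ over this disc. There $\phi_v=0$ unless $v\in\pi(\gamma)$.

On the cylinder, $|\nabla\phi_v|\le C/\rho$ and the volume is at most $Ck_\gamma\rho^2$. For $g_-$, the transition annulus contributes energy at most $Ck_\gamma\int_0^\rho f^{1-p}dt\le Ck_\gamma\rho^{2-p}$. So for $p$ in the relevant range,
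$$\int_{Z_\gamma}|\nabla\phi_v|^p\le Ck_\gamma\rho^{2-p}=Ck_\gamma\exp\big(-|p-2|\,k_\gamma^2\big).\tag{7}$$
By Lemma 4, there are at most $Ck$ pairs $(v,\gamma)$ with $v\in\pi(\gamma)$ and $k_\gamma=k$.

**Conditions (M1) and (M2).** For $g_-$, the sets $M_v$ are connected Lipschitz domains of finitely many isometry types, and both conditions follow.

For $g_+$, the set $M_v$ consists of such a domain together with at most three sectors $[0,R]\times Q$. Here $Q$ is the product of an arc of length $3$ with $S^{m-2}$. On a sector,
$$d\mathrm{vol}=f\,dt\,dQ,\qquad d\mu\le f^{1-p}\,dt\,dQ .$$
This gives (M1).

For (M2), normalize $G$ so that $\|\nabla G\|_{L^p(M_v)}=1$ and $G$ has mean zero on the part of $M_v$ over $\Sigma_0$. On that part the Sobolev–Poincaré inequality applies. On a sector, the trace inequality and Hölder's inequality give
$$\|G(t,\cdot)\|_{L^p(Q)}\le\|G(0,\cdot)\|_{L^p(Q)}+\Big(\int_0^tf^{-\theta}\Big)^{1/q}\le C .$$
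Give the slab $[j,j+1]\times Q$ its product metric. On it, $G$ has $L^p$ norm at most $C$ and $W^{1,p}$ norm at most $C\mathrm e^j$. By Sobolev embedding and interpolation, its $L^{\hat p}$ norm is at most $C\mathrm e^{\alpha j}$, where $\alpha\to0$ as $\hat p\downarrow p$. So for $\hat p$ close to $p$, the integral of $|G|^{\hat p}\,d\mu$ over the sector is at most
$$C\sum_{j\geq 0}\mathrm e^{(\alpha\hat p+1-p)j}\le C .$$

**Parabolicity.** Put $\eta_j=\sum_v\min\{1,(2-|v|/j)_+\}\,\phi_v$. Its energy on $M'$ is $O(j^{1-p})$, by (M1) and Lemma 4. By (7),
$$\|\nabla\eta_j\|_{L^p(Z)}\le\sum_{|v|>j}\|\nabla\phi_v\|_{L^p(Z)}\longrightarrow0 .$$

**Condition (M3).** Let $u\ge0$ be a $p$-solution outside a compact set. Harnack's inequality holds uniformly over $\Sigma_1$. Hence $u\le C\mathrm e^{C|v|}$ on the part of $M_v$ over $\Sigma_1$.

For all but finitely many $\gamma$, apply the maximum principle over the component of $\Sigma\setminus\Sigma_1$ containing $\gamma$. It gives $u\le\mathrm e^{Ck_\gamma}$ on $Z_\gamma$. Lemma 1 then gives $\int_{Z_\gamma}|\nabla u|^p\le\mathrm e^{Ck_\gamma}$. By (7) and Hölder's inequality, $Z_\gamma$ contributes at most $\exp(Ck_\gamma-ck_\gamma^2)$ to $\delta_v$. So the numbers $\delta_v$ are bounded.

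If $\pi(\gamma)$ meets $\Gamma_n$, it contains a whole wire meeting $\Gamma_n$, and hence a vertex of $H_n$. Thus $k_\gamma\ge\lambda_n$. For large $n$ we conclude that
$$\sum_{v\in\Gamma_n}\delta_v\le\sum_{k\ge\lambda_n}Ck\exp(Ck-ck^2)\le\mathrm e^{-\lambda_n}.$$
Proposition 6 completes the proof. ∎

## 7. Proof of Theorem C

The argument uses the classical duality between the exponents $p$ and $q$ for curves and separating hypersurfaces.

*Step 1: a candidate.* We recall the standard construction. Take a smooth exhaustion $\Omega_j\supset K$. Let $u_j$ be $p$-harmonic in $\Omega_j\setminus K$, zero on $\partial K$ and constant on $\partial\Omega_j$. Normalize it by $u_j(x_0)=1$ at a fixed point $x_0\notin K$.

By Harnack's inequality, a subsequence converges locally uniformly to a positive $p$-harmonic function $u$. Comparison with a multiple of $u_1$ shows that $u$ vanishes continuously on $\partial K$. Extend $u$ by zero to $K$.

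The function $u$ is unbounded. Otherwise, testing with $\eta_j^p(u-\epsilon)_+$ would give
$$\int_{\{u>\epsilon\}}\eta_j^p|\nabla u|^p\le C\|\nabla\eta_j\|_p^p\to0$$
for every $\epsilon>0$, and $u$ would be constant.

We claim that $u\to\infty$. Suppose not, and fix a number $a>\liminf_{x\to\infty}u(x)$. Put $w=\min\{1,(u-a)_+\}$.

*Step 2: oscillation on level sets.* There is a compact connected set $K'\supset K$ such that, for every relatively compact open $\Omega\supset K'$, the function $w$ takes both values $0$ and $1$ on $\partial\Omega$. For the value $1$, put a point with $u\ge a+1$ in $K'$ and use the maximum principle. If no $K'$ worked for the value $0$, there would be an exhaustion with $u>a$ on all its boundaries. The minimum principle would then give $\liminf u\ge a$.

Since $b_1(M)<\infty$, we may enlarge $K'$ so that it contains loops spanning $H_1(M;\mathbb R)$. Let $\eta\in C_c^\infty(M)$ equal $1$ on $K'$, and let $t\in(0,1)$ be a regular value of $\eta$.

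Each component of $\{\eta=t\}$ is a compact two-sided hypersurface disjoint from $K'$. It therefore has zero intersection number with every loop, so it separates $M$. Since $M$ has one end, exactly one of its two sides is relatively compact.

A generic proper ray from $K'$ crosses $\{\eta=t\}$ an odd number of times. Hence $K'$ lies on the relatively compact side of some component. That component is connected, and $w$ takes both values $0$ and $1$ on it. We conclude that
$$w\text{ maps some component of }\{\eta=t\}\text{ onto }[0,1].\tag{8}$$

*Step 3: surfaces.* In case 3, let $g=|\nabla u|\mathbf 1_{\{a<u<a+1\}}$. By Lemma 1, $g\in L^p(M)$. Since $u$ is $C^1$ outside $K$, (8) and the coarea formula give
$$1\le\int_0^1\!\int_{\{\eta=t\}}g\,d\mathcal H^1\,dt\le\|g\|_p\|\nabla\eta\|_q .$$
This contradicts $q$-parabolicity.

*Step 4: bounded geometry.* In cases 1 and 2, cover $M$ by balls $B_i$ of a fixed small radius, such that the balls $3B_i$ have bounded overlap. By (8), for almost every $t\in(0,1)$,
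$$\sum_{i:\ t\in\eta(B_i)}\operatorname{osc}_{B_i}w\ge1.$$
Integrating in $t$ and using Hölder's inequality gives
$$1\le\Big(\sum_i(\operatorname{osc}_{B_i}w)^p\Big)^{1/p}\Big(\sum_i(\operatorname{osc}_{B_i}\eta)^q\Big)^{1/q}.\tag{9}$$

The first factor is finite. To see this, discard finitely many balls. If $w$ is nonconstant on $B_i$, then $\inf_{B_i}u<a+1$, so $u<C'$ on $2B_i$ by Harnack's inequality. Hence
$$(\operatorname{osc}_{B_i}w)^p\le C\int_{2B_i\cap\{u<C'\}}|\nabla u|^p,$$
and these terms are summable by Lemma 1.

In both cases $M$ is $s$-parabolic for some $s\le q$: take $s=p$ in case 1 and $s=q$ in case 2. Let $\eta_j$ be the corresponding cutoffs, and let $c_{ij}$ be the mean of $\eta_j$ over $B_i$. Take a smooth partition of unity $\psi_i$ subordinate to the balls $B_i$, and put $\eta=\sum_ic_{ij}\psi_i$.

For large $j$ this function is admissible in (9). By the Poincaré inequality, $\operatorname{osc}_{B_i}\eta\le C\|\nabla\eta_j\|_{L^s(3B_i)}$. Since $s\le q$, the second factor in (9) is at most $C\|\nabla\eta_j\|_s$. This tends to zero, which is a contradiction. ∎
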